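\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\D}{\Delta}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\sm}{\setminus}
\newcommand{\seq}{\subseteq}
\newcommand{\es}{\emptyset}
\newcommand{\s}[1]{\{#1\}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Short odd cycles and the recognition of\\ Cohen-Macaulay facet ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

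\begin{document}
\maketitle

\begin{abstract}
  We give a combinatorial criterion for a facet ideal to be
  Cohen-Macaulay. It is valid for every simplicial complex with the
  K\"onig property, and it can be checked in polynomial time. We also
  show that a Cohen-Macaulay complex with no special cycle of length
  three or five has the K\"onig property. For complexes without such
  cycles, the criterion reduces to a condition on pairs of facets that
  generalizes grafting. This classifies the Cohen-Macaulay complexes
  without odd special cycles in all dimensions, and contains the known
  classifications for simplicial trees and for bipartite graphs.
\end{abstract}

\section{Introduction}

The purpose of this paper is to determine which facet ideals are
Cohen-Macaulay when the underlying complex is allowed to have cycles,
and to do so in polynomial time.

Every square-free monomial ideal is the facet ideal of a simplicial
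complex, whose facets are the supports of the minimal generators.
Reisner's criterion decides the Cohen-Macaulay property through the
homology of a second complex, which may be exponentially larger than
the list of generators. Already for graphs, a combinatorial answer is
available only in special classes (see the discussion in~\cite{FH}),
and the weaker property of being unmixed is
coNP-complete~\cite{CS,SS}. There are two classical cases with a
complete answer. Faridi~\cite{F}, extending Villarreal's theorem on
graph-trees~\cite{V}, proved that a simplicial tree is Cohen-Macaulay
exactly when it is ``grafted''. Herzog and Hibi~\cite{HH} proved that
the Cohen-Macaulay bipartite graphs are those that come from partial
orders. Caboara, Faridi and Selinger~\cite{CFS} made the first of these
results effective. They described the structure of simplicial cycles,
and gave polynomial-time tests for being a tree and for being grafted.

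A simplicial tree has no cycles, and a bipartite graph has no odd
cycles. What happens for a complex of arbitrary dimension that has no
odd cycles? We answer this question, and we find that only two lengths
have to be excluded. In Section~\ref{s:cycles} we prove that a
Cohen-Macaulay complex with no special cycle of length $3$ or $5$ has
the K\"onig property: its facet ideal contains as many pairwise coprime
generators as its height (Theorem~\ref{t:konig}). The triangle and the
pentagon show that neither length can be allowed.

In Section~\ref{s:char} we characterize the Cohen-Macaulay complexes
among \emph{all} complexes with the K\"onig property, whatever cycles
they have (Theorem~\ref{t:main}). The criterion asks that certain
graphs on the set of facets be connected. It also applies when the
K\"onig property holds only fractionally, and it covers every
square-free monomial ideal whose ordinary and symbolic powers
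coincide. In Section~\ref{s:algorithm} we turn it into an algorithm
that takes $O(n^2l^3+nl^4)$ steps on a complex with $n$ vertices and
$l$ facets. Section~\ref{s:pleaching} returns to complexes with no
special cycle of length $3$ or $5$. We show that such a complex is
Cohen-Macaulay if and only if it is ``pleached''
(Theorem~\ref{t:structure}). This is an explicit condition on pairs of
facets, which specializes to grafting for trees and to the conditions
of Herzog and Hibi for bipartite graphs.

\paragraph*{Earlier work.}

The one-dimensional case of our results is known. Crupi, Rinaldo and
Terai~\cite{CRT} treated graphs whose height is half the number of
vertices. Castrill\'on, Cruz and Reyes~\cite{CCR} treated K\"onig
graphs and graphs without $3$-cycles and $5$-cycles. In these classes a
Cohen-Macaulay graph has a leaf and is vertex decomposable. Both
statements fail in higher dimension (Example~\ref{e:no-leaf}), so our
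proofs cannot proceed by removing leaves.

In higher dimension, the closest work is that of Morey, Reyes and
Villarreal~\cite{MRV}. Assuming the K\"onig property, they
characterized unmixedness, and they extended Faridi's theorem to
complexes without cycles of length $3$ or $4$. Herzog, Hibi and
Moradi~\cite{HHM} studied the system of parameters that we use in
Section~\ref{s:char}, and showed that for monomial ideals of K\"onig
type the Cohen-Macaulay property does not depend on the field. A
connectivity condition on syzygies, similar in spirit to ours, was used
by Almousa, Fl{\o}ystad and Lohne~\cite{AFL} to describe the
polarizations of powers of the maximal ideal. In
Section~\ref{s:cycles} we borrow the idea of transporting labels
between adjacent facets from Joswig's projectivities~\cite{J}, and the
idea of a wall from the theory of cube complexes.

\section{Facet complexes and vertex covers}\label{s:covers}

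We follow the terminology of~\cite{CFS}, and refer to~\cite{BH} for
commutative algebra. Throughout, $k$ is a field, $V$ is a finite set,
and $R=k[x_v: v\in V]$. For $S\seq V$ we write $x_S=\prod_{v\in S}x_v$.
In examples, we write a set as the word formed by its elements.

\begin{definition}[Facet complex, facet ideal]
  A \emph{facet complex} over $V$ is a nonempty set $\D$ of nonempty
  subsets of $V$, called \emph{facets}, none of which contains another.
  A \emph{vertex of $\D$} is an element of a facet. The \emph{facet
  ideal} of $\D$ is $\F(\D)=(x_F: F\in\D)$. We call $\D$
  \emph{Cohen-Macaulay} if $R/\F(\D)$ is a Cohen-Macaulay ring.
\end{definition}

\begin{definition}[Cover, independent set]
  A \emph{vertex cover} of $\D$ is a subset of $V$ that meets every
  facet. In this paper, the word \emph{cover} on its own always means a
  minimal vertex cover. The least size of a cover is denoted by
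  $\al(\D)$, and $\D$ is \emph{unmixed} if all covers have this size. A
  subset of $V$ is \emph{independent} if it contains no facet.
\end{definition}

The covers correspond to the minimal primes of $\F(\D)$. Hence
$\al(\D)$ is the height of $\F(\D)$, and a Cohen-Macaulay complex is
unmixed. We will often use two elementary facts. First, for every
vertex $u$ of a cover $C$ there is a facet $F$ with $F\cap C=\s{u}$.
Second, a set is independent if and only if some cover is disjoint from
it. Applying the second fact to $F\sm\s{u}$, where $u\in F\in\D$, we
see that every vertex of $\D$ lies in a cover.

\begin{definition}[K\"onig property]
  Let $\nu(\D)$ be the largest number of pairwise disjoint facets. Let
  $\nu^*(\D)$ be the maximum of $\sum_{F\in\D}y_F$ over all real numbers
  $y_F\geq0$ such that $\sum_{F\ni u}y_F\leq1$ for every vertex $u$.
  Then $\nu(\D)\leq\nu^*(\D)\leq\al(\D)$. We say that $\D$ has the
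  \emph{K\"onig property} if $\nu(\D)=\al(\D)$.
\end{definition}

\begin{definition}[Localization]
  Let $\sigma$ be an independent set. The \emph{localization}
  $\D_\sigma$ is the facet complex over $V\sm\sigma$ formed by the
  minimal members of $\s{F\sm\sigma: F\in\D}$.
\end{definition}

The ideal $\F(\D_\sigma)$ is obtained from $\F(\D)$ by setting $x_v=1$
for all $v\in\sigma$. If $\D$ is Cohen-Macaulay, then so is
$\D_\sigma$. The covers of $\D_\sigma$ are the covers of $\D$ that are
disjoint from $\sigma$.

\begin{definition}[Exchange graph]
  The \emph{exchange graph} $\X(\D)$ of an unmixed complex $\D$ has the
  covers of $\D$ as its nodes. Two covers $C$ and $C'$ are adjacent if
  $|C\sm C'|=1$. We write $\U_\sigma$ for the subgraph induced on the
  covers that are disjoint from $\sigma$.
\end{definition}

\begin{lemma}\label{l:connected}
  If $\D$ is Cohen-Macaulay and $\sigma$ is independent, then
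  $\U_\sigma$ is nonempty and connected. In particular, $\X(\D)$ is
  connected.
\end{lemma}

\begin{proof}
  We have $\U_\sigma=\X(\D_\sigma)$, and a Cohen-Macaulay graded ring is
  connected in codimension one~\cite{H}.
\end{proof}

In general it is difficult to find a largest set of disjoint facets.
For Cohen-Macaulay complexes with the K\"onig property, this set turns
out to be unique and easy to recognize.

\begin{definition}[Tight facet]
  A facet is \emph{tight} if every cover meets it in exactly one vertex.
\end{definition}

Thus a facet is tight if and only if no two of its vertices lie in a
common cover. The following test is the idea behind the unmixedness
criterion of~\cite{MRV}.

\begin{lemma}\label{l:pair}
  Two distinct vertices $u$ and $v$ lie in a common cover if and only if
  there are facets $F$ and $G$ such that $u\in F\sm G$, $v\in G\sm F$,
  and $(F\cup G)\sm\s{u,v}$ is independent.
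\end{lemma}

\begin{proof}
  If a cover $C$ contains $u$ and $v$, choose $F$ and $G$ with
  $F\cap C=\s{u}$ and $G\cap C=\s{v}$. Conversely, a cover that is
  disjoint from $(F\cup G)\sm\s{u,v}$ can meet $F$ only in $u$, and $G$
  only in $v$.
\end{proof}

\begin{proposition}[Tight facets of a Cohen-Macaulay complex]\label{p:tight}
  If $\D$ is Cohen-Macaulay, then the following are equivalent:
  \begin{enumerate}
  \item[(i)] $\D$ has the K\"onig property;
  \item[(ii)] $\nu^*(\D)=\al(\D)$;
  \item[(iii)] the tight facets partition the vertices of $\D$.
  \end{enumerate}
  In this case there are exactly $\al(\D)$ tight facets.
\end{proposition}

\begin{proof}
  We first show that distinct tight facets are disjoint. Let $E$ and
  $E'$ be tight, and let $u\in E\cap E'$. Call a cover \emph{good} if
  its unique vertex in $E$ also lies in $E'$. A cover containing $u$ is
  good. Suppose that $C$ is good and that $C'=(C\sm\s{v})\cup\s{w}$ is a
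  cover. If $v\notin E$, then $C'$ has the same vertex in $E$ as $C$. If
  $v\in E$, then $v\in E'$, and $w\in E\cap E'$ by tightness. In both
  cases $C'$ is good. By Lemma~\ref{l:connected}, every cover is good.
  Since each vertex of $E$ lies in a cover, $E\seq E'$, and so $E=E'$.

  Clearly (i) implies (ii). Assume (ii), and let $(y_F)$ attain
  $\nu^*(\D)$. For every cover $C$,
  \[
    \al(\D)=\sum_F y_F\leq\sum_F y_F\,|F\cap C|
    =\sum_{u\in C}\sum_{F\ni u}y_F\leq|C|=\al(\D).
  \]
  So equality holds throughout. Every facet with $y_F>0$ is therefore
  tight, and every vertex of every cover lies in such a facet. This
  gives (iii). Finally, if (iii) holds, then the size of a cover is the
  number of tight facets, which gives (i) and the last claim.
\end{proof}

\begin{example}\label{e:hexagon}
  The complex
  $\D=\s{a_1b_1,\ a_2b_2,\ a_3b_3,\ a_1a_2a_3,\ b_1b_2b_3}$ has six
  covers. Each consists of one vertex from each facet $a_ib_i$, and the
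  two choices $a_1a_2a_3$ and $b_1b_2b_3$ are excluded. The tight facets
  are the $a_ib_i$, and the exchange graph is a hexagon. We will see
  that $\D$ is not Cohen-Macaulay.
\end{example}

\section{Cycles}\label{s:cycles}

In this section we show that a Cohen-Macaulay complex without the
K\"onig property must contain a short odd cycle. The plan is to number
the vertices of one cover, and to carry this numbering along the edges
of the exchange graph. In the absence of short odd cycles, the result
will not depend on the path taken.

\begin{definition}[Special cycle~\cite{HHTZ}]
  A \emph{special cycle of length} $r\geq3$ in $\D$ consists of distinct
  vertices $v_1,\ldots,v_r$ and facets $F_1,\ldots,F_r$ such that
  \[
    F_i\cap\s{v_1,\ldots,v_r}=\s{v_i,v_{i+1}}
    \qquad\mbox{for all } i \ (\mbox{mod } r).
  \]
\end{definition}

\begin{remark}
  By \cite[Theorem~3.16]{CFS}, a simplicial cycle with $r$ facets gives
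  a special cycle of length $r$. Conversely, the facets of a special
  cycle become a simplicial cycle after localization. A complex is a
  simplicial forest if and only if it has no special cycle~\cite{HHTZ}.
  The complexes with no special cycle of odd length are Berge's
  \emph{balanced} hypergraphs. For graphs, special cycles are ordinary
  cycles.
\end{remark}

A special cycle of $\D_\sigma$ gives a special cycle of $\D$ on the
same vertices. So the absence of special cycles of a given length
passes to localizations.

\begin{lemma}\label{l:neighbors}
  Suppose that $\D$ has no special cycle of length $3$. Then for every
  vertex $u$, the set $N(u)=\bigcup_{F\ni u}(F\sm\s{u})$ is independent.
\end{lemma}

\begin{proof}
  Suppose that a facet $H$ is contained in $N(u)$. Among the facets
  containing $u$, choose $F$ so that $F\cap H$ is maximal. As
  $u\notin H$, we have $H\neq F$, so there is a vertex $w\in H\sm F$.
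  Let $G$ be a facet containing $u$ and $w$. By maximality, there is a
  vertex $v\in(F\cap H)\sm G$. Then $u,v,w$ and $F,H,G$ form a special
  cycle of length $3$.
\end{proof}

In the next four lemmas, $\D$ is a Cohen-Macaulay complex with no
special cycle of length $3$ or $5$, and $c=\al(\D)$. Note that every
vertex cover of size $c$ is a cover.

\begin{definition}[Cell]
  A \emph{cell} of $\X(\D)$ is a closed path of one of the two forms
  \[
    D\cup\s{a},\ \ D\cup\s{b},\ \ D\cup\s{e}
    \qquad\mbox{or}\qquad
    D\cup\s{a,b},\ \ D\cup\s{a',b},\ \ D\cup\s{a',b'},\ \ D\cup\s{a,b'},
  \]
  where the named vertices are distinct and do not lie in $D$.
\end{definition}

\begin{lemma}\label{l:small}
  Let $W\seq V$ contain at least one cover.
  \begin{enumerate}
  \item[(a)] If $|W|=c+1$, then $W$ contains at most two covers.
  \item[(b)] If $|W|=c+2$, then the covers contained in $W$ induce a
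    path or a cell in $\X(\D)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\sigma=V\sm W$.

  (a) Suppose that $W\sm\s{a}$, $W\sm\s{b}$ and $W\sm\s{e}$ are distinct
  covers. Then $\sigma\cup\s{a}$ and $\sigma\cup\s{b}$ are maximal
  independent sets. So $\sigma\cup\s{a,b}$ contains a facet, and this
  facet meets $W$ exactly in $\s{a,b}$. The same holds for $\s{b,e}$ and
  $\s{e,a}$, which gives a special cycle of length $3$.

  (b) Let $L$ be the graph, without isolated vertices, whose edges are
  the pairs $\s{a,b}\seq W$ such that $W\sm\s{a,b}$ is a cover. The line
  graph of $L$ is $\U_\sigma$, so $L$ is connected by
  Lemma~\ref{l:connected}. By (a), its degrees are at most $2$. Hence
  $L$ is a path or a cycle.

  Let $a$ and $b$ be nonadjacent vertices of $L$. Then
  $\sigma\cup\s{a}$ and $\sigma\cup\s{b}$ are independent, but
  $\sigma\cup\s{a,b}$ is not. So some facet meets $W$ exactly in
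  $\s{a,b}$. It follows that the complement of $L$ has no cycle of
  length $3$ or $5$. The complement of a pentagon is a pentagon, and the
  complement of a longer cycle contains a triangle. So if $L$ is a
  cycle, it has length $3$ or $4$, and then $\U_\sigma$ is a cell.
\end{proof}

The following lemma is where we use more of the Cohen-Macaulay property
than connectedness.

\begin{lemma}[Cells span the cycle space]\label{l:cells}
  The cycle space of the graph $\X(\D)$, with coefficients in $k$, is
  spanned by the cells.
\end{lemma}

\begin{proof}
  Let $J$ be the ideal generated by the monomials $x_C$, where $C$ runs
  over the covers. This is the Alexander dual of $\F(\D)$. By the
  theorem of Eagon and Reiner~\cite{ER}, the Alexander dual of a
  Cohen-Macaulay square-free monomial ideal has a linear resolution. So
  in the minimal multigraded free resolution
  \[
    \cdots\longrightarrow M_2\longrightarrow M_1\longrightarrow
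    M_0\longrightarrow J\longrightarrow0,
  \]
  the degrees of the basis elements of $M_i$ are subsets of $V$ of size
  $c+i$.

  The module $M_0$ has one basis element $[C]$ for each cover. Let
  $|W|=c+1$. By Lemma~\ref{l:small}(a), the kernel of $M_0\to J$ is zero
  in degree $W$, unless $W=C\cup C'$ for two adjacent covers. In that
  case it is spanned in degree $W$ by
  $x_{W\sm C}[C]-x_{W\sm C'}[C']$. Thus $M_1$ has one basis element for
  each edge of $\X(\D)$. A basis element of $M_2$ of degree $W$ maps to
  a combination of edges whose ends are contained in $W$.

  When all variables are inverted, $J$ becomes the unit ideal and the
  resolution becomes split exact. It therefore stays exact when all
  variables are set to $1$. This turns $M_1\to M_0$ into the boundary
  map of the graph $\X(\D)$. Hence the cycle space is spanned by cycles,
  each supported on the covers inside some set of size $c+2$. By
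  Lemma~\ref{l:small}(b), these cycles are multiples of cells.
\end{proof}

\begin{lemma}\label{l:half}
  Let $u$ be a vertex of $\D$, and let $\U^u$ be the subgraph of
  $\X(\D)$ induced on the covers containing $u$. Then every node and
  every edge of $\U^u$ lies in $\U_{F\sm\s{u}}$ for some facet $F\ni u$.
  Moreover, $\U^u$ is connected.
\end{lemma}

\begin{proof}
  The claim about nodes is the existence of a facet $F$ with
  $F\cap C=\s{u}$. Let $C$ and $C'$ be adjacent covers containing $u$,
  and let $W=C\cup C'$. By Lemma~\ref{l:small}(a), $W\sm\s{u}$ is not a
  vertex cover. So some facet $F$ has $F\cap W=\s{u}$, which proves the
  claim about edges.

  Each $\U_{F\sm\s{u}}$ is connected, lies in $\U^u$, and contains
  $\U_{N(u)}$. The last graph is nonempty by Lemma~\ref{l:neighbors}.
  Hence $\U^u$ is connected.
\end{proof}

\begin{definition}[Wall]
  The \emph{wall} of a vertex $u$ is the set of edges of $\X(\D)$ that
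  have exactly one end containing $u$.
\end{definition}

A cell contains either no edge or exactly two edges of a given wall.

\begin{lemma}[A wall is connected]\label{l:wall}
  Any two edges of a wall are joined by a sequence of edges of that
  wall, in which consecutive edges lie on a common cell.
\end{lemma}

\begin{proof}
  Being joined in this way is an equivalence relation on the wall of
  $u$. Let $\Theta$ be one of its classes. Define a $1$-cochain $\varphi$
  on $\X(\D)$ with values in $k$ as follows. It is $1$ on each edge of
  $\Theta$, oriented towards the end containing $u$, and it is $0$ on
  all other edges. A cell that meets $\Theta$ crosses it once in each
  direction, so $\varphi$ vanishes on every cell. By
  Lemma~\ref{l:cells}, $\varphi$ is the coboundary of a function $\psi$
  on the covers.

  The function $\psi$ is constant on $\U^u$ by Lemma~\ref{l:half}, and
  on $\U_{\s{u}}$ by Lemma~\ref{l:connected}. So $\varphi$ takes the
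  same value on all edges of the wall, and $\Theta$ is the whole wall.
\end{proof}

\begin{theorem}[Short odd cycles are the only obstruction]\label{t:konig}
  A Cohen-Macaulay facet complex with no special cycle of length $3$ or
  $5$ has the K\"onig property.
\end{theorem}

\begin{proof}
  Let $c=\al(\D)$. For adjacent covers $C$ and $C'$, let
  $\tau_{C,C'}\colon C\to C'$ be the bijection that fixes $C\cap C'$
  pointwise. The composite of these maps around a cell is the identity.
  A \emph{numbering} of a subgraph of $\X(\D)$ is a family of bijections
  $\kappa_C\colon C\to\s{1,\ldots,c}$, one for each node, such that
  $\kappa_{C'}\circ\tau_{C,C'}=\kappa_C$ along each edge. We may compose
  a numbering with any permutation of $\s{1,\ldots,c}$. Two numberings
  of a connected subgraph that agree at one node agree everywhere.

  We claim that $\X(\D)$ has a numbering, and we argue by induction on
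  $|V|$. If all facets are single vertices, then there is only one cover
  and nothing to prove. Otherwise, let $u$ be a vertex of a facet with
  at least two vertices. Then $\s{u}$ and the sets $F\sm\s{u}$, for
  $F\ni u$, are nonempty and independent. By the induction hypothesis,
  applied to the localizations, $\U_{\s{u}}$ and all the
  $\U_{F\sm\s{u}}$ have numberings.

  Fix a cover $C_0$ in $\U_{N(u)}$, and choose the numberings of the
  graphs $\U_{F\sm\s{u}}$ so that they agree at $C_0$. The intersection
  of $\U_{F\sm\s{u}}$ and $\U_{G\sm\s{u}}$ is $\U_{(F\cup G)\sm\s{u}}$.
  It contains $C_0$ and is connected, so the two numberings agree on it.
  By Lemma~\ref{l:half}, these numberings combine to a numbering of
  $\U^u$.

  We now have a bijection $\kappa_C$ for every cover, and only the edges
  in the wall of $u$ remain to be checked. To such an edge, with
  $u\in C$ and $u\notin C'$, attach the permutation
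  \[
    \pi=\kappa_{C'}\circ\tau_{C,C'}\circ\kappa_C^{-1}.
  \]
  If two edges of the wall lie on a cell, then the other edges of that
  cell lie in $\U^u$ or in $\U_{\s{u}}$. Since the composite around the
  cell is the identity, the two edges give the same $\pi$. By
  Lemma~\ref{l:wall}, $\pi$ is the same for all edges of the wall. We
  compose the numbering of $\U_{\s{u}}$ with $\pi^{-1}$, and the claim
  follows.

  For each vertex $v$ of $\D$, the graph $\U^v$ is connected, so the
  number $\kappa_C(v)$ is the same for all covers $C\ni v$. Let $E_i$ be
  the set of vertices with number $i$. Every cover meets $E_i$, so $E_i$
  is not independent and contains a facet. The sets $E_1,\ldots,E_c$ are
  disjoint, and hence $\nu(\D)\geq c$.
\end{proof}

\begin{example}\label{e:polygons}
  The triangle and the pentagon are Cohen-Macaulay graphs without the
  K\"onig property, so neither hypothesis on cycles can be dropped. The
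  heptagon has no cycle of length $3$ or $5$, it is unmixed, and its
  exchange graph is connected. It does not have the K\"onig property, so
  the Cohen-Macaulay hypothesis cannot be weakened to connectedness in
  codimension one.
\end{example}

\section{Characterization of Cohen-Macaulay complexes}\label{s:char}

From now on, $V$ is the set of vertices of $\D$, and $n=|V|$. By
Proposition~\ref{p:tight} and Theorem~\ref{t:konig}, the Cohen-Macaulay
complexes that we want to describe have a partition of $V$ into facets.
We show that in this situation the Cohen-Macaulay property can be read
off from the first syzygies.

\begin{notation}
  Let $E_1,\ldots,E_c$ be facets of $\D$ that partition $V$. We call
  them \emph{blocks}. The \emph{profile} of a set $S\seq V$ is
  \[
    p(S)=(|S\cap E_1|,\ldots,|S\cap E_c|).
  \]
  Profiles are compared componentwise. For facets $F$ and $G$, we write
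  $b(F,G)$ for the componentwise maximum of $p(F)$ and $p(G)$.
\end{notation}

\begin{definition}[Linked facets]
  Two facets $F$ and $G$ are \emph{linked} if there is a sequence of
  facets $F=H_0,H_1,\ldots,H_m=G$ such that
  \[
    p(H_{j-1}\cup H_j)\leq b(F,G)\qquad\mbox{for } j=1,\ldots,m.
  \]
\end{definition}

\begin{proposition}\label{p:linked}
  Let $E_1,\ldots,E_c$ be facets of $\D$ that partition $V$. The
  following are equivalent:
  \begin{enumerate}
  \item[(i)] $\D$ is Cohen-Macaulay and $\al(\D)=c$;
  \item[(ii)] any two facets of $\D$ are linked.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $I=\F(\D)$. Choose a vertex $e_i$ in each block, and let $\theta$
  be the sequence of the $n-c$ linear forms $x_v-x_{e_i}$, where
  $v\in E_i\sm\s{e_i}$. Then $\bar R=R/(\theta)=k[t_1,\ldots,t_c]$, and
  $x_S$ maps to $t^{p(S)}$. The image of $I$ contains a power of each
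  $t_i$, so $R/(I+(\theta))$ has finite length and
  $\dim R/I\leq n-c$.

  If (i) holds, then $\theta$ is a system of parameters of the
  Cohen-Macaulay ring $R/I$, and hence a regular sequence on it.
  Conversely, if $\theta$ is regular on $R/I$, then $R/I$ has depth at
  least $n-c$, and (i) follows. By \cite[Section~1.6]{BH}, $\theta$ is
  regular on $R/I$ if and only if the first Koszul homology
  \[
    H_1(\theta;R/I)=\operatorname{Tor}^R_1(R/I,\bar R)
    =\ker\bigl(I\otimes_R\bar R\longrightarrow\bar R\bigr)
  \]
  vanishes. So (i) says that $I\otimes_R\bar R\to\bar R$ is injective.

  We grade everything by profiles. Like every monomial ideal, $I$ is
  presented by its pairwise syzygies. It has one generator $[F]$ of
  degree $p(F)$ for each facet, and the relations are
  \[
    x_{G\sm F}[F]-x_{F\sm G}[G],\qquad\mbox{of degree } p(F\cup G).
  \]
  For $b\in\mathbb{N}^c$, let $\Lambda_b$ be the graph whose nodes are
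  the facets $F$ with $p(F)\leq b$, and in which $F$ and $G$ are
  adjacent if $p(F\cup G)\leq b$. The degree $b$ part of
  $I\otimes_R\bar R$ is the vector space with basis $t^{b-p(F)}[F]$, for
  the nodes $F$ of $\Lambda_b$, modulo the identification of adjacent
  nodes. Its dimension is thus the number of components of $\Lambda_b$.
  Each of these basis elements maps to $t^b$, which spans the degree $b$
  part of $\bar R$. Therefore (i) holds if and only if every nonempty
  $\Lambda_b$ is connected.

  Finally, $F$ and $G$ are linked precisely when they are connected in
  $\Lambda_{b(F,G)}$. This graph is a subgraph of every $\Lambda_b$ that
  has $F$ and $G$ as nodes. So every nonempty $\Lambda_b$ is connected
  if and only if (ii) holds.
\end{proof}

\begin{theorem}[Main Theorem]\label{t:main}
  Let $\D$ be a facet complex satisfying at least one of the following:
  \begin{enumerate}
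  \item[(a)] $\D$ has the K\"onig property, or more generally,
    $\nu^*(\D)=\al(\D)$;
  \item[(b)] $\D$ has no special cycle of length $3$ or $5$.
  \end{enumerate}
  Then $\D$ is Cohen-Macaulay if and only if its tight facets partition
  $V$ and, with these facets as blocks, any two facets are linked.
\end{theorem}

\begin{proof}
  Suppose that $\D$ is Cohen-Macaulay. If (b) holds, then so does (a),
  by Theorem~\ref{t:konig}. By Proposition~\ref{p:tight}, the tight
  facets partition $V$, and there are $\al(\D)$ of them. By
  Proposition~\ref{p:linked}, any two facets are linked. The converse
  follows directly from Proposition~\ref{p:linked}.
\end{proof}

Hypothesis (a) holds for all balanced complexes~\cite{BLV}, and for all
complexes such that the ordinary and symbolic powers of $\F(\D)$
coincide~\cite{HHTZ}. The criterion does not mention the field. When it
is satisfied, the proof of Proposition~\ref{p:linked} also shows that
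$\F(\D)$ has the same graded Betti numbers as the Artinian monomial
ideal $(t^{p(F)}:F\in\D)$.

\begin{example}
  In Example~\ref{e:hexagon}, the facets $a_1a_2a_3$ and $b_1b_2b_3$
  both have profile $(1,1,1)$, and their union has profile $(2,2,2)$.
  The profile of every other facet has an entry $2$. So these two facets
  are not linked, and the complex is not Cohen-Macaulay.
\end{example}

\begin{example}\label{e:intervals}
  Let $\D$ have the blocks $aa'$, $bb'$, $cc'$, $dd'$, and the further
  facets
  \[
    F_1=ab'c,\qquad F_2=ab'd,\qquad F_3=ac'd,\qquad F_4=bc'd.
  \]
  A block $E$ is linked to any facet $F$ in one step, because
  $p(E\cup F)=b(E,F)$. For $i\neq j$ we have $b(F_i,F_j)=(1,1,1,1)$, and
  this is also the profile of each of $F_1\cup F_2$, $F_2\cup F_3$ and
  $F_3\cup F_4$. So any two facets are linked, and $\D$ is
  Cohen-Macaulay.
\end{example}

\section{A polynomial-time decision algorithm}\label{s:algorithm}

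The definition of a tight facet refers to all covers, and there may be
exponentially many of these. Lemma~\ref{l:pair} lets us avoid listing
them.

\begin{algorithm}[Cohen-Macaulay decision algorithm]\label{a:cm}~\\
  Input: a facet complex $\D$ with $l$ facets and $n$ vertices.\\
  Output: {\bf True} if $\D$ is Cohen-Macaulay and has the K\"onig
  property, {\bf False} otherwise.
  \begin{enumerate}
  \item For all facets $F,G$ and all $u\in F\sm G$ and $v\in G\sm F$:
    if $(F\cup G)\sm\s{u,v}$ is independent, mark the pair $\s{u,v}$.
  \item List the facets $E_1,\ldots,E_c$ that contain no marked pair.
    If they do not partition $V$, return {\bf False}.
  \item For all facets $F,G$: if $F$ and $G$ are not connected in the
    graph $\Lambda_{b(F,G)}$, return {\bf False}.
  \item Return {\bf True}.
  \end{enumerate}
\end{algorithm}

By Lemma~\ref{l:pair}, the facets listed in step 2 are the tight ones.
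If the algorithm returns {\bf True}, then $\D$ is Cohen-Macaulay with
$\al(\D)=c\leq\nu(\D)$, by Proposition~\ref{p:linked}. Conversely, a
Cohen-Macaulay complex with the K\"onig property passes steps 2 and 3,
by Theorem~\ref{t:main}. So the algorithm is correct on every input.

\subsection{Complexity}

In step 1, for each of the $O(l^2)$ pairs $F,G$, we first list the
facets contained in $F\cup G$, at cost $O(nl)$. For each of the
$O(n^2)$ pairs $u,v$, we then check whether every listed facet contains
$u$ or $v$. So step 1 costs $O(n^2l^3)$, and step 2 costs $O(n^2l)$. In
step 3, each of the $O(l^2)$ graphs can be built and searched at cost
$O(nl^2)$. We obtain the following.

\begin{corollary}
  For facet complexes that satisfy hypothesis (a) or (b) of
  Theorem~\ref{t:main}, the Cohen-Macaulay property can be decided in
  time $O(n^2l^3+nl^4)$. \qed
\end{corollary}

\section{Beyond grafting}\label{s:pleaching}

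Example~\ref{e:intervals} shows that linking two facets may take more
than two steps. We now prove that this cannot happen in a
Cohen-Macaulay complex without special cycles of length $3$. This leads
to a description of the Cohen-Macaulay complexes that is close to
grafting.

\subsection{Pleaching}

As before, let $E_1,\ldots,E_c$ be facets that partition $V$.

\begin{definition}[Crossing, resolvent]
  Two facets $F$ and $G$ \emph{cross} at the block $E_i$ if neither of
  $F\cap E_i$ and $G\cap E_i$ contains the other. Their \emph{resolvent}
  $Y(F,G)$ is obtained from $F\cup G$ by deleting, in each block at
  which they cross, the vertices that lie in only one of $F$ and $G$.
\end{definition}

By \cite[Lemma~6.8]{CFS}, a complex is grafted if and only if its
vertices can be partitioned into facets at which no two facets cross.
We relax this by allowing crossings, provided that each one is bridged
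by a third facet. The name refers to the practice of weaving the
branches of neighboring trees together.

\begin{definition}[Pleached complex]
  A facet complex is \emph{pleached} if its vertices can be partitioned
  into facets, taken as blocks, in such a way that $Y(F,G)$ contains a
  facet whenever $F$ and $G$ cross at some block.
\end{definition}

\begin{proposition}[Pleached complexes are Cohen-Macaulay]\label{p:pleached}
  Every pleached facet complex is Cohen-Macaulay.
\end{proposition}

\begin{proof}
  If $F$ and $G$ cross at no block, then $p(F\cup G)=b(F,G)$, so they
  are linked. Otherwise, let $H\seq Y(F,G)$ be a facet. At a block where
  $F$ and $G$ cross, $H$ has only vertices of $F\cap G$. At any other
  block $E_i$, the size of $(F\cup G)\cap E_i$ is the $i$th entry of
  $b(F,G)$. Hence $p(F\cup H)$ and $p(H\cup G)$ are at most $b(F,G)$,
  and $F,H,G$ is a linking sequence. Now apply
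  Proposition~\ref{p:linked}.
\end{proof}

For the converse, we only have to exclude those cycles of length $3$
that pass through a block.

\begin{proposition}\label{p:converse}
  Let $\D$ be Cohen-Macaulay, and let $E_1,\ldots,E_c$ be tight facets
  that partition $V$. If no $E_i$ belongs to a special cycle of length
  $3$, then $\D$ is pleached with these blocks.
\end{proposition}

\begin{proof}
  If two facets cross at $E_i$ and share a vertex outside $E_i$, then
  they form a special cycle of length $3$ with $E_i$. So the hypothesis
  gives:
  \begin{equation}\label{e:cross}
    \mbox{if two facets cross at $E_i$, then their intersection lies in
    $E_i$.}
  \end{equation}
  Let $K$ be the set of indices of the blocks at which $F$ and $G$
  cross. Suppose, for a contradiction, that $K\neq\es$ and that
  $Y=Y(F,G)$ is independent. For each $i\in K$, choose
  $u_i\in(F\sm G)\cap E_i$ and $v_i\in(G\sm F)\cap E_i$, and let
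  \[
    \sigma=(F\cup G)\sm\s{u_i,v_i:i\in K}.
  \]

  \begin{enumerate}
  \item[(a)] \emph{The set $\sigma$ is independent.}

    Suppose that $H\seq\sigma$ is a facet. Since $H\not\seq Y$, we may
    assume by symmetry that $H$ contains a vertex of $(F\sm G)\cap E_i$
    for some $i\in K$. As $v_i\notin H$, the facets $H$ and $G$ cross at
    $E_i$, so $H\cap G\seq E_i$ by (\ref{e:cross}). Since $H\not\seq F$,
    it follows that $H$ contains a vertex of $(G\sm F)\cap E_i$. As
    $u_i\notin H$, the facets $H$ and $F$ cross at $E_i$ as well, so
    $H\cap F\seq E_i$. Thus $H$ is a proper subset of the facet $E_i$,
    which is impossible.

  \item[(b)] \emph{We have $|K|\geq2$.}

    If $K=\s{i}$, then by (a) and Lemma~\ref{l:pair}, some cover
    contains both $u_i$ and $v_i$. This contradicts the tightness of
    $E_i$. Note that this argument applies to every pair of facets:
    whenever two facets cross at exactly one block, their resolvent
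    contains a facet.

  \item[(c)] \emph{The only facet contained in $\sigma\cup\s{u_i:i\in K}$
    is $F$.}

    By (b) and (\ref{e:cross}), $F\cap G=\es$. Suppose that $H\neq F$ is
    such a facet. By (a), $u_i\in H$ for some $i\in K$. Then $H$ and $G$
    cross at $E_i$, so $H\cap G\seq E_i$. Also $H\cap G\neq\es$, because
    $H\not\seq F$. By (\ref{e:cross}), $H$ and $G$ therefore cross at no
    other block. For $j\in K\sm\s{i}$, the set $H\cap E_j$ is disjoint
    from the nonempty set $G\cap E_j$, and so it must be empty.

    By the note in (b), there is a facet $H'\seq Y(H,G)$. We have
    $H'\seq F\cup G$ and $v_i\notin H'$, and $H'\cap E_j\seq G$ for
    every $j\in K$. Since $H'\not\seq Y$, the set $H'\cap E_j$ is
    nonempty for some $j\in K$. Then $H'$ and $F$ cross at $E_j$, so
    $H'\cap F\seq H'\cap E_j\seq G$. Hence $H'\seq G\sm\s{v_i}$, which
    is impossible.
  \end{enumerate}

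  Now consider the ideal $I'=\F(\D_\sigma)$ in
  $R'=k[x_v:v\notin\sigma]$. It contains the monomials
  $f=\prod_{i\in K}x_{u_i}$ and $g=\prod_{i\in K}x_{v_i}$, and by (c),
  $f$ is one of its minimal generators. Let $\theta$ be the sequence of
  the forms $x_{u_i}-x_{v_i}$ for $i\in K$. Each minimal prime of $I'$
  contains only one variable from each block, so these forms are
  linearly independent modulo each minimal prime. They are thus part of
  a system of parameters of the Cohen-Macaulay ring $R'/I'$, and form a
  regular sequence on it. Consequently
  \[
    f-g\ \in\ I'\cap(\theta)=(\theta)I'\ \seq\ \mathfrak{m}I',
  \]
  where $\mathfrak{m}$ is the ideal of the variables of $R'$. Since
  $\mathfrak{m}I'$ is a monomial ideal and $f\neq g$, we get
  $f\in\mathfrak{m}I'$. This contradicts the minimality of $f$.
\end{proof}

\begin{theorem}[Structure of a Cohen-Macaulay complex]\label{t:structure}
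  Let $\D$ be a facet complex with no special cycle of length $3$ or
  $5$. Then $\D$ is Cohen-Macaulay if and only if it is pleached. In
  particular, this holds for every balanced complex.
\end{theorem}

\begin{proof}
  If $\D$ is Cohen-Macaulay, then its tight facets partition $V$ by
  Theorem~\ref{t:main}, and $\D$ is pleached by
  Proposition~\ref{p:converse}. The converse is
  Proposition~\ref{p:pleached}.
\end{proof}

For these complexes, step 3 of Algorithm~\ref{a:cm} can be replaced by
a search for a facet in each resolvent. The total cost is then
$O(n^2l^3)$.

\begin{example}
  The complex
  \[
    \s{a_1b_1,\ a_2b_2,\ a_3b_3,\ uu',\ vv',\ a_1a_2a_3u,\ b_1b_2b_3v,\ uv}
  \]
  is balanced, since all its special cycles have length $4$. With the
  first five facets as blocks, the only crossing pair is $a_1a_2a_3u$
  and $b_1b_2b_3v$, and its resolvent is the facet $uv$. So the complex
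  is Cohen-Macaulay, although it is not grafted. On the other hand, the
  Cohen-Macaulay complex of Example~\ref{e:intervals} is not pleached,
  because $Y(F_1,F_4)=ad$. It has the special cycle $F_1,cc',F_3$ of
  length $3$.
\end{example}

\subsection{Trees and graphs}

We now recover the two classical theorems mentioned in the
introduction. The first one extends from trees to all complexes without
short cycles.

\begin{corollary}
  A facet complex with no special cycle of length $3$, $4$ or $5$ is
  Cohen-Macaulay if and only if it is grafted.
\end{corollary}

\begin{proof}
  A grafted complex is pleached, hence Cohen-Macaulay. Conversely, let
  $\D$ be Cohen-Macaulay, and hence pleached. Suppose that $F$ and $G$
  cross at $E_i$, and let $H\seq Y(F,G)$ be a facet. Choose
  $u\in(F\sm G)\cap E_i$ and $v\in(G\sm F)\cap E_i$. As $H$ is contained
  in neither $F$ nor $G$, it has vertices $w\in F\sm G$ and
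  $w'\in G\sm F$, and these lie outside $E_i$. Then $u,v,w',w$ and
  $E_i,G,H,F$ form a special cycle of length $4$. So there are no
  crossings, and $\D$ is grafted.
\end{proof}

\begin{remark}[Graphs]
  For a graph, the blocks form a perfect matching. Being pleached then
  means two things. First, if $uv$ is a block, and $uw$ and $vw'$ are
  other edges, then $ww'$ is an edge. Second, no $4$-cycle contains two
  blocks. For bipartite graphs, these are the transitivity and the
  antisymmetry of the order relation in~\cite{HH}. By
  Lemma~\ref{l:pair}, a tight edge of a graph lies in no triangle. So
  Proposition~\ref{p:converse} applies to all Cohen-Macaulay graphs with
  the K\"onig property, and we also recover the matching criteria
  of~\cite{CRT,CCR}.
\end{remark}

\subsection{A complex without leaves}

Every leaf of a facet complex has a free vertex, that is, a vertex
lying in no other facet. The Cohen-Macaulay trees and bipartite graphs
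all have leaves. The following example shows that the complexes of
Theorem~\ref{t:structure} need not have any.

\begin{example}\label{e:no-leaf}
  Take a $4$-regular graph of girth greater than $10$~\cite{ES}, and
  orient it along Euler tours. Each node $P$ then has a set $S_P$ of two
  outgoing arcs. Our complex $\D$ has two vertices $a$ and $\bar a$ for
  each arc $a$. For each node $P$, write $S_P=\s{a,b}$, and let $A$ and
  $B$ be the heads of $a$ and $b$. Let $\D(P)$ consist of the seven sets
  \[
    \s{a,\bar a},\quad \s{b,\bar b},\quad
    \s{\bar a}\cup S_A,\quad \s{\bar b}\cup S_B,\quad
    \s{b}\cup S_A,\quad \s{a}\cup S_B,\quad S_A\cup S_B,
  \]
  and let $\D$ be the union of the $\D(P)$. By the girth condition, this
  is a facet complex. It has no free vertex, and hence no leaf.

  \emph{The complex is pleached.} Take the sets $\s{a,\bar a}$ as
  blocks. If two facets cross at $\s{a,\bar a}$, then one of them is
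  $\s{\bar a}\cup S_A$, and the other either is $\s{a}\cup S_B$ or
  contains $S_P$. They cross at no other block. Their resolvent contains
  $S_A\cup S_B$ in the first case, and $\s{b}\cup S_A$ in the second. So
  $\D$ is Cohen-Macaulay.

  \emph{Every special cycle of length at most $5$ has length $4$.}
  Consider such a cycle. If the two cycle vertices of one of its facets
  form a set $S_A$, replace that facet by $S_A$, and regard $S_A$ as an
  eighth member of $\D(A)$. Suppose that two consecutive facets now
  belong to different families $\D(P)$ and $\D(Q)$. Their common cycle
  vertex lies in some $S_A$. One of the two facets is not in $\D(A)$, so
  it contains $S_A$. It was not replaced, so the other vertex of $S_A$
  is not on the cycle.

  Consider the bipartite graph that joins each family to the three sets
  $S_X$ that it uses. The special cycle gives a closed walk of length at
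  most $10$ in this graph. The walk passes through $S_A$ exactly once,
  from $\D(P)$ to $\D(Q)$, so it contains a cycle. Contracting the edges
  from $\D(X)$ to $S_X$ gives a cycle of length at most $10$ in the
  original graph, a contradiction.

  So the special cycle lies in a single family $\D(P)$. There the two
  vertices of $S_A$ belong to the same sets, so at most one of them is
  on the cycle, and likewise for $S_B$. We therefore get a cycle of the
  same length in the graph with the edges
  \[
    a\bar a,\quad b\bar b,\quad \bar aA,\quad \bar bB,\quad bA,\quad
    aB,\quad AB,\quad ab.
  \]
  This graph is bipartite, with parts $\s{a,\bar b,A}$ and
  $\s{\bar a,b,B}$, so the length is even.

  \emph{The complex of independent sets is not vertex decomposable.}
  Every vertex $v$ lies in a facet $F$ that is not a block. In a cover
  that meets $F$ only in $v$, we cannot replace $v$ by the other vertex
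  $v'$ of its block, and since blocks are tight, $v'$ cannot replace any
  other vertex either. So $v'$ is not a shedding vertex. As $v'$ is
  arbitrary, there is no shedding vertex.
\end{example}

Our example avoids only the short odd cycles. We do not know whether a
Cohen-Macaulay complex with no odd special cycle at all must have a
leaf.

\end{document}
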